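\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\compl}{\stackrel{c}{\hookrightarrow}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{th:main}}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

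\begin{document}

\title{Lipschitz spaces detect porosity in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $M\subset\mathbb{R}^2$ is porous, then $\mathrm{Lip}_0(M)$ has no complemented subspace isomorphic to $\mathrm{Lip}_0(\mathbb{R}^2)$. This answers a question of Aliaga. Together with his theorem on non-porous sets, it shows that $\mathrm{Lip}_0(M)$ is isomorphic to $\mathrm{Lip}_0(\mathbb{R}^2)$ if and only if $M$ is not porous, that is, if and only if $M$ has Assouad dimension $2$.
\end{abstract}

\maketitle

\section{Introduction}

For a metric space $M$ with base point $0$, let $\Lip_0(M)$ be the Banach space of real Lipschitz functions on $M$ that vanish at $0$, normed by the Lipschitz constant. The evaluation functionals $\delta(x)$ span a predual of it, the \emph{Lipschitz-free space} $\FF(M)$. See \cite{Weaver} for the general theory and \cite{AliagaSurvey} for a recent survey of the isomorphic classification.

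This paper determines which sets $M\subset\RR^2$ have the same Lipschitz space as the whole plane. On the line there is nothing to decide, since $\Lip_0(M)$ is isomorphic to $\ell_\infty$ for every infinite $M\subset\RR$ \cite{Godard}. The space $\Lip_0(\RR^2)$ is different, by the work of Naor and Schechtman \cite{NS}. It is shared by the balls \cite{Kaufmann} and by the nets \cite{CCD} of the plane. Aliaga \cite{Aliaga} found the common reason. Call $M\subset\RR^n$ \emph{porous} if there is $\lambda>0$ such that every ball of radius $r$, large or small, contains a ball of radius $\lambda r$ that misses $M$. This is equivalent to $M$ having Assouad dimension less than $n$ \cite{Luukkainen}. Aliaga proved that $\Lip_0(M)$ is isomorphic to $\Lip_0(\RR^n)$ when $M$ is not porous, and later that $\FF(M)$ then contains a complemented copy of $\FF(\ZZ^n)$ \cite{AliagaFree}.

Aliaga asked whether some porous subset of $\RR^2$ also has the Lipschitz space of the plane \cite[Question 4]{Aliaga}. Non-embeddability into $L_1$ cannot settle this. Kania and K\k{a}kol \cite{KK} showed that the free space over the product of an interval and a Cantor set does not embed into $L_1$, and that its dual is not isomorphic to $\ell_\infty$. They left open whether that dual is isomorphic to $\Lip_0(\RR^2)$. We answer Aliaga's question for all porous sets.

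\begin{maintheorem}
If $M\subset\RR^2$ is porous, then $\Lip_0(\RR^2)$ is not isomorphic to a complemented subspace of $\Lip_0(M)$.
\end{maintheorem}

Thus the theorems of \cite{Aliaga,AliagaFree} become characterizations in the plane (Corollary \ref{cr:char}). It also follows that the Lipschitz space over the Sierpi\'nski carpet is neither that of the line nor that of the plane (Corollary \ref{cr:carpet}).

An isomorphism of Lipschitz spaces need not be weak$^*$ continuous, so our argument is finite-dimensional. A complemented embedding yields two vector-valued functions $\Phi$ and $U$ on the plane, with $\Phi$ smooth off $M$. Together they behave like a map of degree one onto a large square. We show that porosity forces the degree to vanish, as follows.
\begin{itemize}
\item We express the degree through a separately convex function $\Theta$ (Lemma \ref{lm:theta}). It can be computed at any scale of the square, and we average over many scales.
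\item We reduce to the case where the derivative of $U$ is dominated by a flow along Lipschitz graphs (Proposition \ref{pr:atoms}).
\item Where $\Phi$ varies slowly along these graphs, the degree density is essentially a Jacobian (Theorem \ref{th:P}).
\item On the remaining small set, porosity splits the flow into thin bundles of rank one. This lets us compute their contribution in a different part of the square (Proposition \ref{pr:one atom}).
\end{itemize}

Several ingredients adapt known ideas. Theorem \ref{th:P} is a homogeneous counterpart of M\"uller's theorem on separately convex integrands \cite{Muller} (see also \cite{LMM}), with a different proof. The construction of $\Theta$ follows \v{S}ver\'ak's device of penalizing the distance to a subspace with few rank-one directions \cite{Sverak}. The width functions in Section \ref{sec:atoms} and the longest-chain coordinates in Section \ref{sec:main} are due to Alberti, Cs\"ornyei and Preiss \cite{ACP} (see also \cite{MP}). The bundle argument is in the spirit of Alberti's rank-one theorem \cite{Alberti}.

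Sections \ref{sec:theta}, \ref{sec:P} and \ref{sec:atoms} develop the first three tools, and none of them involves porosity. Section \ref{sec:main} proves the main result, and Section \ref{sec:questions} lists some questions.

\subsection*{Notation}

We write $X\sim Y$ for isomorphic Banach spaces, and $X\compl Y$ if $X$ is isomorphic to a complemented subspace of $Y$. The symbol $\lesssim$ hides a constant that is absolute unless we say otherwise. Other dependences are displayed, as in $C(J)$. We use the standard Whitney decomposition, partition of unity, regularized distance and extension \cite[Chapter VI]{Stein}.

We also use the following remark, which we call \emph{compactness}. Let $f(v,u)$ and $h(v,u)\geq0$ be continuous and positively homogeneous in each of two finite-dimensional variables. If $f=0$ wherever $h=0$, then for each $\ep>0$ there is $C$ with $|f|\leq\ep|v||u|+Ch$.

\section{A separately convex area form}
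\label{sec:theta}

\subsection{Localized pairs}

In this section distances are measured in the maximum norm. Let $W$ be the set of points of $\ZZ^2$ in an axis-parallel square. Add an index $\infty$, at distance $\dist(z,\ZZ^2\setminus W)$ from $z\in W$. Two indices are \emph{close} if they are equal or at distance at most $2$. Let $E_W$ be the Euclidean space of real vectors indexed by $W\cup\{\infty\}$ whose entries have sum zero. Define a linear map on $E_W\otimes E_W$ by
$$
\bN(v\otimes u)=(v_zu_{z'})_{z,z'\text{ not close}} .
$$
A pair $(v,u)$ is \emph{localized at} $z_0$ if both vectors are supported on indices reachable from $z_0$ in two steps, each step going to a close index. If $v,u\neq0$ and $\bN(v\otimes u)=0$, then the pair is localized at every index of either support.

Let $F$ be a smooth $1$-form supported inside the square, at distance more than $20$ from its boundary. Write $dF=2g\,dy_1\wedge dy_2$, and put
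$$
T_F(v,u)=\sum_{z,z'\in W,\ |z-z'|\leq8}v_zu_{z'}\int_{[z,z']}F .
$$
Suppose that $(v,u)$ is localized at $z_0$. If $\infty$ is reachable from $z_0$ in two steps, then $T_F(v,u)=0$. Otherwise both supports lie in the square of radius $4$ about $z_0$. Adding to $F$ a form that is closed on this square changes the line integrals by $f(z')-f(z)$ for some function $f$, so it does not change $T_F(v,u)$.

We may therefore write $T_F(v,u)=\Omega_g(v,u)$. Here $\Omega_g(v,u)$ is defined to be $0$ in the first case. In the second case it is defined for every smooth $g$, using any primitive $F$. It is linear in $g$ and depends only on the values of $g$ within distance $4$ of $z_0$. Taking $F=y_1dy_2-y_2dy_1$ gives, in the second case,
\begin{equation}\label{eq:area}
\Omega_1(v,u)=\det\Big(\sum v_zz,\ \sum u_zz\Big).
\end{equation}

Fix a smooth $g$ supported in $(-1,1)^2$ whose translates $g_j=g(\cdot-j)$, $j\in\ZZ^2$, have sum $1$. Let $W_0=[-1000,1000]^2\cap\ZZ^2$ and $E=E_{W_0}$. Let $c_1,c_2,c_3$ be the points $(\pm500,0)$, $(0,500)$. Let $S_i\subset S_i'$ be the squares of radii $50$ and $100$ about $c_i$. Choose $F_i$ supported in $[-600,600]^2$ with $dF_i=2(g-g_{c_i})\,dy_1\wedge dy_2$, and put $T_i=T_{F_i}$.

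Say that $i$ is \emph{admissible} for $u\in E$ if the part of $u$ outside $S_i$ has norm at least $|u|/3$. Every $u$ has an admissible index.

\begin{lemma}\label{lm:theta}
There is a function $\Theta:E\times E\to\RR$, depending only on $v\otimes u$, with the following properties.
\begin{enumerate}
\item[(a)] $\Theta$ is convex and positively homogeneous in each variable.
\item[(b)] $|\Theta(v,u)-T_i(v,u)|\lesssim|\bN(v\otimes u)|$ if $i$ is admissible for $u$.
\item[(c)] $\Theta(v,u)=\Omega_g(v,u)$ if $\bN(v\otimes u)=0$.
\item[(d)] If $\bN(v_\alpha\otimes u_\beta)=0$ for all $\alpha,\beta$, then $\Theta$ agrees with a single bilinear form on all the pairs $(v_\alpha,u_\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bN=\bN(v\otimes u)$. Suppose first that $|u_{z_0}|\gtrsim|u|>0$. We claim that $v\otimes u$ is within $C|\bN|$ of $v'\otimes u'$ for some pair localized at $z_0$.

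The entries of $v$ at indices not close to $z_0$ are $\lesssim|\bN|/|u|$. Moving them to $z_0$ gives $v'$. If $|v'|\leq2|v-v'|$, then $|v||u|\lesssim|\bN|$ and the zero pair will do. Otherwise $v$ has an entry $\gtrsim|v|$ close to $z_0$. Then the entries of $u$ more than two steps from $z_0$ are $\lesssim|\bN|/|v|$, and we move them to $z_0$ too. This proves the claim.

Next we show that
\begin{equation}\label{eq:two sinks}
|T_i(v,u)-T_{i'}(v,u)|\lesssim|\bN|\qquad\text{if $i,i'$ are admissible for $u$.}
\end{equation}
There are indices $z_1\notin S_i$ and $z_2\notin S_{i'}$ at which the entries of $u$ are $\gtrsim|u|$ in modulus. If one of them lies outside $S_i\cup S_{i'}$, call it $z_0$. Then $T_i=\Omega_g=T_{i'}$ on pairs localized at $z_0$, and the claim gives \eqref{eq:two sinks}. Otherwise $z_1\in S_{i'}$ and $z_2\in S_i$. No index is close to both, so $|v||u|\lesssim|\bN|$, which again gives \eqref{eq:two sinks}.

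For an array $w$, let $n_i(w)$ be the norm of its entries with both indices outside $S_i'$. Since $\sum n_i(w)^2\geq|w|^2$, there is a smooth, even, $0$-homogeneous partition of unity $\theta_1,\theta_2,\theta_3$ on $\{w\neq0\}$ with $\theta_i$ supported in $\{n_i(w)>|w|/2\}$. Define
$$
\Theta(v,u)=\sum_i\theta_i(\bN)\,T_i(v,u)+\Lambda|\bN|
$$
if $\bN\neq0$, and use (c) as the definition if $\bN=0$. The constant $\Lambda$ is chosen below.

If $\theta_i(\bN)\neq0$, then $i$ is admissible for $u$. Indeed, let $v^o,u^o$ be the parts of $v,u$ outside $S_i'$. Then
$$
|v^o||u^o|\geq n_i(\bN)>|\bN|/2\geq|v^o|\,|u1_{S_i}|/2 .
$$
Now (b) follows from \eqref{eq:two sinks}. When $\bN=0$, it follows by localizing at an index of the support of $u$ outside $S_i$.

Fix $u$ and an admissible $i_0$. By \eqref{eq:two sinks}, for each admissible $i$ we have $T_i(\cdot,u)-T_{i_0}(\cdot,u)=L_i\circ\bN(\cdot\otimes u)$, with $L_i$ linear and $\|L_i\|\lesssim1$. Hence
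$$
\Theta(v,u)=T_{i_0}(v,u)+f(\bN)+\Lambda|\bN|,\qquad f=\sum\theta_iL_i .
$$
The function $f$ is $1$-homogeneous and its Hessian at $w$ is $\lesssim1/|w|$. So $f+\Lambda|\cdot|$ is convex for a large absolute $\Lambda$. The argument in the other variable is the same, and (a) follows.

For (d), we may assume that some $v_\alpha\neq0$. Then all the $u_\beta$ are supported close to one index. So they have a common admissible $i$, and (b) applies.
\end{proof}

\subsection{Test functions at many scales}

Let $N$ be an integer. Let $\mathcal T\subset\Lip_0(\RR^2)$ consist of the continuous functions that are bilinear on each unit lattice square and vanish outside $[0,N]^2$. Put $X=\mathcal T^*$.

Let $\phi$ be the bilinear hat function at the origin, and for $k\geq1$ put $\phi^k_z(y)=2^k\phi(2^{-k}y-z)$. If $\phi^k_z\in\mathcal T$ for all $z\in W$, then each $v\in X$ defines $v^W\in E_W$ by $v^W_z=v(\phi^k_z)$ for $z\in W$.

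Fix a square number $J$, and tile $\ZZ^2$ by square \emph{blocks} $B$ of $J$ points. Let $W_B$ be the $1100$-neighborhood of $B$ in $\ZZ^2$. At scale $k$ we keep only the blocks for which $v^{W_B}$ is defined, and denote their union by $\mathcal J_k$. For $j\in B$ put
$$
v_j=v^{j+W_0}\in E,\qquad \Theta_j(v,u)=\Theta(v_j,u_j),\qquad \cN_B(v\otimes u)=|\bN(v^{W_B}\otimes u^{W_B})| .
$$
The scale $k$ is suppressed in this notation. Note that $\cN_B$ extends to a seminorm on $X\otimes X$. Also
$$
|\bN(v_j\otimes u_j)|\leq C(J)\,\cN_B(v\otimes u),
$$
because each entry on the left is a sum of entries of $\bN(v^{W_B}\otimes u^{W_B})$.

\begin{lemma}\label{lm:scales}
The following hold, with constants independent of $N$.
\begin{enumerate}
\item[(a)] $\sum_{j\in\mathcal J_k}|v_j|\lesssim\|v\|$ for each $k$.
\item[(b)] $\sum_k\sum_B\cN_B(v\otimes u)\leq C(J)\|v\|\|u\|$.
\item[(c)] For each $j\in B$ there is a bilinear form $\Xi_j$ on $X$, of norm at most $C(J)$, such that
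$$
|\Xi_j(v,u)-\Theta_j(v,u)|\lesssim J^{-1}\|v\|\|u\|+C(J)\,\cN_B(v\otimes u).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By duality, $v(\varphi)=\int\nabla\varphi\cdot\nu$ for a vector field $\nu$ with $\|\nu\|_1\leq2\|v\|$. Let $\nu'$ represent $u$ in the same way. Each entry of $v^W$, including the one at $\infty$, is bounded by a constant times the integral of $|\nu|$ over the support of the gradient of its test function. This gives (a).

For indices that are not close, these supports are at distance at least $2^k$. Hence at scale $k$,
$$
\sum_B\cN_B(v\otimes u)\leq C(J)\iint_{2^k\leq|y-y'|\leq C(J)2^k}|\nu(y)||\nu'(y')|\,dy\,dy' ,
$$
which gives (b).

For (c), put $\Xi_j(v,u)=T_F(v^{W_B},u^{W_B})$, where $F$ is supported in the $2$-neighborhood of the convex hull of $B$ and
$$
dF=2\Big(g_j-J^{-1}\sum_{j'\in B}g_{j'}\Big)dy_1\wedge dy_2 .
$$
Suppose that $\cN_B(v\otimes u)=0$. Then $\Theta_{j'}(v,u)=\Omega_{g_{j'}}(v^{W_B},u^{W_B})$ for $j'\in B$, by Lemma \ref{lm:theta}(c). Indeed, both sides vanish unless the supports are near $j'$, and then they are computed from the same entries. So $\Xi_j-\Theta_j+J^{-1}\sum_{j'}\Theta_{j'}$ vanishes wherever $\cN_B$ does. Apply compactness in $E_{W_B}$, and bound the average by (a).
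\end{proof}

\section{An inequality for separately convex functions}
\label{sec:P}

In this section the plane has coordinates $(x,t)$.

\begin{theorem}\label{th:P}
Let $Y,Z$ be finite-dimensional Euclidean spaces, let $\Theta:Z\times Y\to\RR$ be convex and positively homogeneous in each variable, and let $\ep>0$. There is $C$ with the following property. For every compactly supported Lipschitz $\Phi:\RR^2\to Z$ there is a continuous $P\in W^{1,2}_{\rm loc}(\RR^2;Y)$ such that $\|\partial_tP\|_2\leq C\|\partial_t\Phi\|_2$ and, almost everywhere,
$$
\ip{\partial_xP,u}\leq\Theta(\partial_x\Phi,u)+\ep|\partial_x\Phi||u|\qquad\text{for all }u\in Y .
$$
\end{theorem}

We construct $P$ scale by scale in $x$. The main difficulty is that the successive corrections do not have mean zero, so they are not almost orthogonal. Lemma \ref{lm:moments} repairs this.

For a function $f$ on an interval $I$, let $\beta(f,I)$ be its uniform distance on $I$ to the affine functions. For a function $U(x,t)$ put
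$$
b_U(r)^2=\frac1r\sum_{i\in\ZZ}\int\beta\big(U(\cdot,t),[(i-2)r,(i+2)r]\big)^2\,dt .
$$
We need the one-dimensional case of Dorronsoro's estimate \cite{Dorronsoro}:
\begin{equation}\label{eq:dor}
\sum_{l\in\ZZ}b_U(rm^l)^2\lesssim\|\partial_xU\|_2^2\qquad(r>0,\ m\geq2).
\end{equation}
To see this, expand $f'$ in the normalized Haar functions $h_{I'}$. For dyadic $I$, the Cauchy--Schwarz inequality gives
$$
\beta(f,I)^2/|I|\lesssim\sum_{I'\subset I}(|I'|/|I|)^{1/2}\,|\ip{f',h_{I'}}|^2 .
$$
Sum over $I$, and use finitely many shifted dyadic grids to treat the other intervals.

\begin{lemma}\label{lm:moments}
For each $\theta>0$ there are an integer $L$ and a map $\Gamma$ on finitely supported sequences $f:\ZZ\to Y$ such that $|\Gamma(f)_i|\leq\theta|f_i|$, $\Gamma$ is $\theta$-Lipschitz in $\ell_2$, and the following holds. Let $\delta>0$, $U\in C_c^\infty(\RR^2;Y)$ and $U_i(t)=U(i\delta,t)$. Let $f(t)$ be a locally Lipschitz path of sequences supported in a fixed finite set. Then
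$$
\Big|\int\sum_i\Big(\big\langle f_i,\tfrac12(U_{i+1}'-U_{i-1}')\big\rangle+\ip{\Gamma(f)_i,U_i'}\Big)dt\Big|
\leq C(\theta)\sqrt\delta\,\|f'\|_{L_2(\ell_2)}\sum_{s\geq1}2^{-s}b_U(L^s\delta).
$$
\end{lemma}

\begin{proof}
Fix large integers $K$ and $L$. A \emph{run of order $s$} is a set $\{aL^s,\dots,(a+1)L^s-1\}$. For two runs $I,I'$ of the same order, let $|I-I'|$ be the difference of their labels $a$. Put $\|f\|_s^2=\sum_I(\sum_{i\in I}|f_i|)^2$, summed over the runs of order $s$.

Let $f^0=f$. Given $f^s$, work separately in each run of order $s+1$. For its subruns $I$ of order $s$, put $n_I=\sum_{i\in I}|f^s_i|$ and $S^2=\sum n_I^2$. For $i\in I$ and $i'\in I'$ put
$$
y_{ii'}=f^s_i\,n_{I'}|f^s_{i'}|/S^2 ,
$$
with $y=0$ if $S=0$. Thus $\sum_{i'}y_{ii'}=f^s_i$. Call $(i,i')$ \emph{far} if $|I-I'|\geq K$, and \emph{near} otherwise. Define
$$
f^{s+1}_i=\sum_{i'\text{ near }i}y_{ii'},\qquad
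\gamma^s=-\sum_{(i,i')\text{ far}}y_{ii'}\,\frac{1_i-1_{i'}}{i-i'},\qquad
\Gamma(f)=\sum_{s\geq0}\gamma^s .
$$
Far pairs satisfy $|i-i'|\geq|I-I'|L^s/2$. By Cauchy--Schwarz, $|\gamma^s_i|\lesssim K^{-1/2}L^{-s}|f^s_i|$. Also $|f^s_i|\leq|f_i|$.

Consider an infinitesimal variation of $f^s$ whose $\ell_1$ norm on $I$ is $\dot n_I$, and put $\dot S^2=\sum\dot n_I^2$. Then
$$
\sum_{i\in I,\,i'\in I'}|\dot y_{ii'}|\lesssim\dot n_I\frac{n_{I'}^2}{S^2}+n_IR_{I'},\qquad
R_{I'}=\frac{n_{I'}\dot n_{I'}}{S^2}+\frac{n_{I'}^2\dot S}{S^3},\qquad \sum_{I'}R_{I'}\leq\frac{2\dot S}S .
$$
We apply Cauchy--Schwarz in $I$ and obtain three Lipschitz bounds, each for the norm $\|\cdot\|_s$ on $f^s$:
\begin{itemize}
\item $f^s\mapsto f^{s+1}$ is $C\sqrt K$-Lipschitz into $\|\cdot\|_{s+1}$;
\item $f^s\mapsto\gamma^s$ is $CK^{-1/2}L^{-s}$-Lipschitz into $\|\cdot\|_s$, hence into $\ell_2$;
\item $f^s\mapsto y$ is $C\sqrt L$-Lipschitz into the $\ell_2$-sum, over the runs of order $s+1$, of the $\ell_1$ norms.
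\end{itemize}
Here $C$ is absolute. Take $K$ large and $L\geq16C^2K$. The first two assertions follow.

For a run $I$, let $m_I(t)$ be $\delta$ times the slope of the chord of $U(\cdot,t)$ over the interval $\bigcup_{i\in I}[(i-1)\delta,(i+1)\delta]$. Let $m^s_i=m_I$, where $I$ is the run of order $s$ that contains $i$. Thus $m_i^0=\frac12(U_{i+1}-U_{i-1})$, and
\begin{multline*}
\sum_i\big(\ip{f^s_i,m^s_i}+\ip{\gamma^s_i,U_i}-\ip{f^{s+1}_i,m^{s+1}_i}\big)\\
=\sum_i\ip{f^s_i,m^s_i-m^{s+1}_i}+\sum_{\text{far}}\Big\langle y_{ii'},\,m^{s+1}_i-\frac{U_i-U_{i'}}{i-i'}\Big\rangle .
\end{multline*}
Each second factor on the right is $\lesssim L^{-s}\beta$, where $\beta$ is taken on the interval of the corresponding run of order $s+1$. Apply the identity to $\partial_tU$ and integrate by parts in $t$. The result is at most
$$
C(L)\big(C\sqrt{K/L}\big)^s\sqrt\delta\,\|f'\|_{L_2(\ell_2)}\,b_U(L^{s+1}\delta).
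$$
Sum over $s$. The remainder tends to $0$ because $m^s_i=O(L^{-s})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:P}]
It suffices to prove that, for $U\in C_c^\infty(\RR^2;Y)$,
\begin{equation}\label{eq:muller}
\int\Theta(\partial_x\Phi,\partial_tU)+\ep\int|\partial_x\Phi||\partial_tU|+C\|\partial_t\Phi\|_2\|\partial_xU\|_2\geq0 .
\end{equation}
Indeed, consider the pairs $(p,q)$ that satisfy the bounds required of $(\partial_xP,\partial_tP)$. They form a weakly compact convex set, and the left side of \eqref{eq:muller} is the maximum of $\int\ip{p,\partial_tU}-\ip{q,\partial_xU}$ over this set. By separation, one such pair annihilates every $U$. It is then the gradient of a function $P$, which is continuous because $p$ is bounded and $q\in L_2$.

We prove \eqref{eq:muller} with $2\ep$ in place of $\ep$. We may assume that $\Phi$ is smooth. We append to $\Phi$ a coordinate $\kappa x$, on which $\Theta$ does not depend, and let $\kappa\downarrow0$ at the end. This ensures that the vectors $h^\pm_i$ below are nonzero. Implicit constants in this proof depend on $\Theta$ and $\ep$ only.

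\medskip
\textbf{Step 1: a parametrization.} Average $\Theta(Av,A'u)$ over linear maps $A,A'$ near the identity, with a smooth density. This gives a function $\widetilde\Theta$ that is separately convex and positively homogeneous, is smooth for $v,u\neq0$, and is within $\ep|v||u|$ of $\Theta$.

Put $H=\widetilde\Theta+\ep|v||u|$, and let $K(v)\subset Y$ be the convex body with support function $H(v,\cdot)$. Let $\sigma(v)$ be the mean of $\nabla_uH(v,\cdot)$ over the unit sphere. Then $K(v)$ contains the ball of radius $\ep|v|$ about $\sigma(v)$. For $z$ in the unit ball of $Y$ put
$$
\pi(v,z)=|z|\nabla_uH(v,z)+(1-|z|)\sigma(v).
$$

Let $c_i\geq0$ and $n=\sum c_i|v_i|>0$. Then
\begin{equation}\label{eq:bilip}
z\mapsto\sum c_i\pi(v_i,z)\text{ maps the unit ball onto }\sum c_iK(v_i)\text{, with bi-Lipschitz constants }\approx n .
\end{equation}
To see this, put $H_0=n^{-1}\sum c_i\big(H(v_i,\cdot)-\ip{\sigma(v_i),\cdot}\big)$. On the unit sphere, $H_0\geq\ep$, its derivatives are bounded, and its tangential Hessian is at least $\ep$. So $H_0^2/2$ is uniformly convex with bounded Hessian, and its gradient is bi-Lipschitz. The map $|z|\nabla H_0(z)$ is this gradient composed with a bi-Lipschitz radial rescaling. This proves \eqref{eq:bilip}.

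Moreover, $\pi(\cdot,z)$ is $1$-homogeneous, Lipschitz, and uniformly $C^2$ on the sphere. Hence $C|v|\pm\ip{\pi(v,z),e}$ is convex for unit vectors $e$, and
\begin{equation}\label{eq:second order}
\Big|\sum c_i\pi(v_i,z)-\pi\Big(\sum c_iv_i,z\Big)\Big|\lesssim\sum c_i|v_i|-\Big|\sum c_iv_i\Big| .
\end{equation}

\medskip
\textbf{Step 2: the construction.} After a translation, $U$ is supported in $(0,\delta_0)\times\RR$ for some $\delta_0$. Let $m$ be a large integer. At level $l$, write $\delta=\delta_0m^{-l}$, and for $i\in\ZZ$ put
$$
h^\pm_i(t)=\int(1-|\xi|)_+\,\frac{1\pm\xi}2\,\partial_x\Phi(x,t)\,dx\quad\Big(\xi=\frac x\delta-i\Big),
\qquad u^\pm_i(t)=U((i\pm1)\delta,t).
$$
A tilde marks the same quantities at level $l+1$. For $|k|<m$ and $\omega=\pm1$, let $c_k=1-|k|/m$ and $a^\pm_{k\omega}=\frac12\big(1\pm\frac{k+\omega}m\big)\geq0$. Then
$$
h^\pm_i=\sum_{k,\omega}c_ka^\pm_{k\omega}\tilde h^\omega_{mi+k}.
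$$
Put
$$
n_i=\sum_{k,\omega}c_k|\tilde h^\omega_{mi+k}|,\qquad n_i^0=|h_i^+|+|h_i^-|,\qquad \Delta_i=n_i-n^0_i\geq0 .
$$
Only finitely many of the functions $\Delta_i$ are nonzero.

A \emph{vertex} of level $l$ is a sequence $\alpha=(i_0,\dots,i_l)$ of integers with $|i_{q+1}-mi_q|<m$. Its position is $i_l$ and its weight is $C_\alpha=\prod_q c_{i_{q+1}-mi_q}$. The weights of the vertices at a given position have sum $1$.

We assign to each vertex a locally Lipschitz function $z_\alpha(t)$ with values in the unit ball, starting with $z_\alpha=0$ at level $0$. All children of a vertex $\alpha$ at position $i$ receive the same value $z^*_\alpha$, defined by
\begin{equation}\label{eq:split}
\sum_{k,\omega}c_k\pi(\tilde h^\omega_{mi+k},z_\alpha^*)=\pi(h_i^+,z_\alpha)+\pi(h_i^-,z_\alpha)+\gamma_i .
\end{equation}
Here $\gamma_i$, with $|\gamma_i|\leq\ep\Delta_i$, is still to be chosen. Since $\widetilde\Theta$ is convex in its first variable, the right side lies in $\sum c_kK(\tilde h^\omega_{mi+k})$. So $z^*_\alpha$ exists by \eqref{eq:bilip}. Put
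$$
d^\pm_\alpha=\sum_{k,\omega}c_ka^\pm_{k\omega}\pi(\tilde h^\omega_{mi+k},z^*_\alpha)-\pi(h^\pm_i,z_\alpha),\qquad
f_i=\sum_{\alpha\text{ at }i}C_\alpha(d^+_\alpha-d^-_\alpha).
$$
Then $d_\alpha^++d_\alpha^-=\gamma_i$. By \eqref{eq:bilip} and \eqref{eq:second order}, we have $n_i|z^*_\alpha-z_\alpha|\lesssim\Delta_i$, and hence $|f_i|\lesssim\Delta_i$. Also $f_i$ is a Lipschitz function of $\gamma_i$. None of these constants depends on $m$.

Take $\theta$ small in Lemma \ref{lm:moments}. Then $\gamma\mapsto\Gamma(f)$ is a contraction of the set $\{|\gamma_i|\leq\ep\Delta_i\}\subset\ell_2$. For each $t$, we let $\gamma$ be its fixed point.

\medskip
\textbf{Step 3: derivatives in $t$.} Put
$$
e_i=\sum_{\alpha\text{ at }i}C_\alpha n_i^0|z_\alpha'|,\qquad
e^*_i=\sum_{\alpha\text{ at }i}C_\alpha n_i|(z^*_\alpha)'|,\qquad
G_i=\sum_{k,\omega}c_k|(\tilde h^\omega_{mi+k})'| .
$$
By \eqref{eq:split} and \eqref{eq:bilip}, we have $e_i^*+|f_i'|\lesssim e_i+G_i+|\gamma_i'|$. Since $\|\gamma'\|\leq\theta\|f'\|$ and $\theta$ is small, it follows that
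$$
\|e^*\|+\|f'\|+\|\gamma'\|\lesssim\|e\|+\|G\|\qquad\text{in }L_2(\ell_2).
$$
Each position of level $l+1$ has at most two parent positions, so $\|\tilde e\|\leq\sqrt2\|e^*\|$. With $E_l=\sqrt\delta\|e\|$ and $\mathcal G_l=\sqrt\delta\|G\|$, we get
$$
E_0=0,\qquad E_{l+1}\lesssim m^{-1/2}(E_l+\mathcal G_l).
$$
Fix $m$ so large that the constant here is at most $\frac12$.

The derivative $(h_i^\pm)'$ is the integral of $\partial_t\Phi$ against a function of mean zero and total variation $\lesssim1/\delta$. So \eqref{eq:dor}, applied to an $x$-primitive of $\partial_t\Phi$, gives $\sum\mathcal G_l^2\leq C(m)\|\partial_t\Phi\|_2^2$. Hence the same bound holds for $\sum E_l^2$.

\medskip
\textbf{Step 4: telescoping.} Let
$$
\Sigma_l=\sum_{\alpha\text{ of level }l}C_\alpha\sum_\pm\int\ip{\pi(h_i^\pm,z_\alpha),(u_i^\pm)'}\,dt ,
$$
where $i$ is the position of $\alpha$. Then $\Sigma_0=0$. Also $\Sigma_l\leq\sum_{i,\pm}\int H(h_i^\pm,(u_i^\pm)')\,dt$, and this bound tends to $\int H(\partial_x\Phi,\partial_tU)$ as $l\to\infty$.

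In $\Sigma_{l+1}$, replace $\tilde u^\omega_{mi+k}$ by $a^+_{k\omega}u_i^++a^-_{k\omega}u_i^-$. The difference $\Sigma_{l+1}-\Sigma_l$ then becomes
$$
\int\sum_i\Big(\big\langle\gamma_i,\tfrac12(u_i^++u_i^-)'\big\rangle+\big\langle f_i,\tfrac12(u_i^+-u_i^-)'\big\rangle\Big)dt .
$$
Next replace $\frac12(u_i^++u_i^-)$ by $U(i\delta,\cdot)$. Both replacements change values of $U$ by at most $2\beta(U(\cdot,t),[(i-1)\delta,(i+1)\delta])$. After an integration by parts in $t$, they cost $\lesssim(E_l+\mathcal G_l)\,b_U(\delta)$.

Since $\gamma=\Gamma(f)$, Lemma \ref{lm:moments} applies to what remains. Therefore
$$
|\Sigma_{l+1}-\Sigma_l|\lesssim(E_l+\mathcal G_l)\sum_{s\geq0}2^{-s}b_U(L^s\delta_0m^{-l}).
$$
Summing over $l$ and using \eqref{eq:dor} proves \eqref{eq:muller}.
\end{proof}

\section{Reduction to functions of bounded width}
\label{sec:atoms}

From now on, points of the plane are written $p=(s,t)$. Let $\eta_0$ be a small absolute constant, fixed in the next proof. For a compactly supported $C^1$ function $V$ with values in a normed space, put $\|DV\|=\|\partial_sV\|+\|\partial_tV\|$ and
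$$
w_1(V)=\sup\Big\{\int\|DV(s,\gamma(s))\|\,ds\ :\ \gamma:\RR\to\RR\text{ is $\eta_0$-Lipschitz}\Big\}.
$$
Define $w_2(V)$ in the same way with the coordinates exchanged.

\begin{proposition}\label{pr:atoms}
Let $X$ be a finite-dimensional normed space. Let $\cS$ be a sublinear functional on $C^1_c(\RR^2;X)$ that is continuous for the norm $\int\|DV\|$. Suppose that
$$
\cS(V)\leq\ell\min\{w_1(V),w_2(V)\}
$$
whenever $V$ is supported in an axis-parallel square of side $\ell$. Then $\cS(U)\lesssim\int\|DU\|$ for all $U$, with a constant independent of $X$.
\end{proposition}

\begin{proof}
Fix $U$ and a linear $\cL\leq\cS$ with $\cL(U)=\cS(U)$. We use absolute constants $\kappa\ll1$ and $K\gg1/\kappa$.

\medskip
\textbf{Step 1: exceptional sets.} Let $Q$ be an open square of side $\ell$. By the minimax theorem there is a probability measure on $\eta_0$-Lipschitz graphs such that
$$
\cL(V)\leq\int\|DV\|\,d\varrho_Q\qquad(V\in C_c^1(Q;X)),
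$$
where $\varrho_Q$ is $\ell$ times the average of the measures $ds$ on these graphs, restricted to $Q$. Its mass is at most $\ell^2$. Let
$$
E_Q=\{p\in Q:\varrho_Q(B(p,r))>Kr^2\text{ for some }r>0\},
$$
with open balls. The set $E_Q$ is open and $|E_Q|\lesssim\ell^2/K$. On $Q\setminus E_Q$, the measure $\varrho_Q$ has density $\lesssim K$.

Call a curve $t\mapsto(\sigma(t),t)$ \emph{transversal} if $\sigma$ is $1/(2\eta_0)$-Lipschitz. It meets each of our graphs exactly once. Suppose that it lies in $E_Q$ at time $t$, with witnessing radius $r$. Then, with probability $\gtrsim Kr/\ell$, it meets the random graph within time $4r$ of $t$. By the weak type maximal inequality on the line, a transversal curve spends time $\lesssim\ell/K$ in $E_Q$.

We refer to this construction as \emph{direction $s$}. Exchanging the coordinates gives \emph{direction $t$}.

We also recall the width function of \cite{ACP}. Suppose that every transversal curve spends time at most $\vartheta$ in an open set $E$. Let $f(p)$ be the supremum of
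$$
(\text{time spent by $\gamma$ in $E$})-a
$$
over $a\geq0$ and transversal curves $\gamma$ ending at $p+(0,a)$. Prolonging curves by segments shows that $f$ is Lipschitz and that, almost everywhere,
\begin{equation}\label{eq:width}
0\leq f\leq\vartheta,\qquad0\leq\partial_tf\leq1,\qquad|\partial_sf|\leq2\eta_0,\qquad\partial_tf=1\text{ on }E .
\end{equation}

\medskip
\textbf{Step 2: successive smoothings.} Take a square $Q_0$ whose concentric third contains the support of $U$, and let $O_1=E_{Q_0}$. Given $O_i$, take its Whitney squares $Q$, with $2Q\subset O_i$, and put $O_{i+1}=\bigcup_QE_{2Q}$. We use direction $s$ for even $i$ and direction $t$ for odd $i$. Then $O_{i+1}\subset O_i$ and $|O_{i+1}|\leq|O_i|/2$.

Let $r_i\approx\kappa\dist(\cdot,O_i^c)$ be smooth on $O_i$, with $|\nabla r_i|\lesssim\kappa$. For an even mollifier $\psi$ supported in the unit disc, put
$$
S_ig(p)=\int g(p+r_i(p)h)\,\psi(h)\,dh .
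$$
If $g$ is $C^1$, then so is $S_ig$, and the two functions agree to first order outside $O_i$. For each $h$, the map $p\mapsto p+r_i(p)h$ is a bijection of $O_i$ with Jacobian $1+O(\kappa)$.

Fix a large $I$. Let $U_{I+1}=U$ and $U_i=S_iU_{i+1}$ for $1\leq i\leq I$. Since $\sum_i\sup r_i\lesssim\kappa\ell(Q_0)$, all these functions are supported in the concentric half of $Q_0$. Put
$$
a_i=\int_{O_i\setminus O_{i+1}}\|DU\|,\qquad m_i^s=\int_{O_i}\|\partial_sU_i\|,\qquad m_i^t=\int_{O_i}\|\partial_tU_i\|,\qquad m_i=m_i^s+m_i^t .
$$
Differentiating $S_i$ gives, for $\alpha\in\{s,t\}$,
\begin{equation}\label{eq:keep}
m^\alpha_i\lesssim a_i+m^\alpha_{i+1}+\kappa m_{i+1}.
\end{equation}

Suppose that $i$ is even, and let $g=U_{i+1}$. Let $p$ lie in a Whitney square $Q$ of $O_i$. Let $f$ satisfy \eqref{eq:width} for $E=O_{i+1}\cap2Q$, with $\vartheta\lesssim\ell(Q)/K$. Let $\varphi$ be the mollifier of radius $r_i(p)$ centered at $p$. Integration by parts gives
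$$
\int\varphi\,\partial_sg=\int\varphi(1-\partial_tf)\partial_sg+\int\varphi\,\partial_sf\,\partial_tg+\int f\,(\partial_s\varphi\,\partial_tg-\partial_t\varphi\,\partial_sg).
$$
The first integrand vanishes on $O_{i+1}$. Integrating over $p$, we obtain
\begin{equation}\label{eq:kill}
m^s_i\lesssim a_i+\big(\kappa+\eta_0+1/(\kappa K)\big)m_{i+1}.
\end{equation}
For odd $i$ the same holds for $m_i^t$.

Combine \eqref{eq:keep} and \eqref{eq:kill} over two consecutive steps. With $\kappa,\eta_0$ small and $K$ large, we get
$$
m_i\leq C(a_i+a_{i+1})+\tfrac14(m_{i+1}+m_{i+2})\qquad(i<I).
$$
Also $m_I,m_{I+1}\lesssim\int\|DU\|$. Hence $\sum m_i\lesssim\int\|DU\|$, uniformly in $I$. From now on, implicit constants may depend on $\kappa$ and $K$.

\medskip
\textbf{Step 3: the value of $\cL$.} Let $1\leq i<I$ and $V=U_{i+1}-U_i$. Write $V=\sum_Q\varphi_QV$, using the Whitney partition of unity of $O_i$, with $\varphi_Q$ supported in $\frac54Q$. Put $\varrho=\varrho_{2Q}$ and $\ell=\ell(Q)$. We claim that
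\begin{equation}\label{eq:cost}
\int_{\frac54Q}\|DU_{i+1}\|\,d\varrho\lesssim\int_{2Q}\|DU_{i+2}\| .
\end{equation}
Outside $O_{i+1}$, the two derivatives agree and $\varrho$ has bounded density. Inside $O_{i+1}$, the quantity $\|DU_{i+1}(p)\|$ is bounded by a constant times the mean of $\|DU_{i+2}\|$ on $B(p,r)$, where $r=r_{i+1}(p)$. Moreover $\varrho(B(p,4r))\lesssim r^2$. This holds because either $r\gtrsim\ell$, or there is a point of $2Q\setminus E_{2Q}$ within distance $Cr$ of $p$. Fubini's theorem now gives \eqref{eq:cost}.

On $\frac54Q$ we have $\|DU_i\|\lesssim\ell^{-2}\int_{2Q}\|DU_{i+1}\|$. By the trace inequality on each graph,
$$
\ell^{-1}\int_{\frac54Q}\|V\|\,d\varrho\lesssim\int_{\frac32Q}\big(\|DV\|+\|V\|/\ell\big)\lesssim\int_{2Q}\|DU_{i+1}\| .
$$
These three estimates bound $\cL(\varphi_QV)$. Summing over $Q$ gives
$$
\cL(U_{i+1}-U_i)\lesssim a_i+a_{i+1}+m_{i+1}+m_{i+2}.
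$$
The proof of \eqref{eq:cost} also gives $\cL(U_1)\lesssim\int\|DU_2\|\lesssim\int\|DU\|+m_2$. So $\cL(U_I)\lesssim\int\|DU\|$. Finally, $\int\|D(U-U_I)\|\to0$ as $I\to\infty$, since $|O_I|\to0$.
\end{proof}

\section{Proof of the main result}
\label{sec:main}

Let $M\subset\RR^2$ be closed and porous with constant $\lambda$, and let $X$ be as in Section \ref{sec:theta}. Let $\Phi:\RR^2\to X$ be $C_0$-Lipschitz and smooth off $M$, with
\begin{equation}\label{eq:smooth}
\|D^2\Phi(p)\|\leq C_0/\dist(p,M).
\end{equation}
In this section $\lesssim$ may depend on $\lambda$ and $C_0$, but not on $N$. For $V\in C^1_c(\RR^2;X)$ put
$$
\cS_k(V)=\sum_{j\in\mathcal J_k}\int\big(\Theta_j(\partial_s\Phi,\partial_tV)+\Theta_j(\partial_t\Phi,-\partial_sV)\big).
$$
This functional is sublinear, and $|\cS_k(V)|\lesssim\int\|DV\|$ by Lemma \ref{lm:scales}(a).

We write
$$
d\Phi\wedge dV=\partial_s\Phi\otimes\partial_tV-\partial_t\Phi\otimes\partial_sV .
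$$
This expression does not change if $\partial_t$ is replaced by $\partial_\tau=\partial_t+\tau\partial_s$. For Lipschitz $G$ and any constant $c$, integration by parts gives
\begin{equation}\label{eq:parts}
\int G\,d\Phi\wedge dV=-\int(\Phi-c)\otimes(dG\wedge dV).
\end{equation}

\subsection{Functions of bounded width}

\begin{proposition}\label{pr:one atom}
For each $\eta>0$ there are $J$ and $n_0$, depending only on $\eta,\lambda,C_0$, such that
$$
\frac1n\sum_{k=1}^n\cS_k(V)\leq\eta\,\ell\min\{w_1(V),w_2(V)\}
$$
whenever $n\geq n_0$ and $V$ is supported in an axis-parallel square of side $\ell$.
\end{proposition}

\begin{proof}
The statement is invariant under translations, dilations and quarter turns. So we may assume that $V$ is supported in $[0,1]^2$ and $w_1(V)\leq1$. We subtract $\Phi(0)$ from $\Phi$, and multiply by a fixed bump function equal to $1$ near $[0,1]^2$. Then $\Phi$ has compact support and $\|D^2\Phi\|\lesssim1/d$, where
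$$
d(p)=\min\{1,\dist(p,M)\}.
$$

We will choose parameters $A,\ep_0,\delta,J,\ep$ in this order. The numbers $A$ and $J$ are large, the others are small, and $\delta\leq1/A$. The letter $C'$ denotes constants that depend on the first four parameters, and $C_*$ denotes constants that depend on all five.

For $j$ in a block $B$, we call a quantity \emph{negligible} if it is at most $C_*\int\cN_B(v\otimes u)\,d\mathfrak m(v,u)$. Here $\mathfrak m$ is a positive measure on $X\times X$ that does not depend on $j$ or $k$, and $\int\|v\|\|u\|\,d\mathfrak m\leq C_*$. By Lemma \ref{lm:scales}(b), negligible quantities have sum at most $C_*$ over all $j$ and all $k$. For example, $\int\nu_j$ is negligible, where
$$
\nu_j=\sum_{\alpha,\beta\in\{s,t\}}\cN_B(\partial_\alpha\Phi\otimes\partial_\beta V).
$$

\medskip
\textbf{Step 1: a dominating flow.} Choose a compactly supported Lipschitz function $f\geq\|DV\|$, vanishing outside $[-1,2]^2$, whose integral along every $\eta_0$-Lipschitz graph is at most $2$. Put
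$$
x(s,t)=s+\sup\Big\{\int_{-\infty}^sf(s',\gamma(s'))\,ds'\ :\ \gamma\text{ is $\eta_0$-Lipschitz},\ \gamma(s)=t\Big\}.
$$
Translating graphs shows that $x$ is Lipschitz. Prolonging them shows that
$$
\rho:=\partial_sx\geq1+\|DV\|+\eta_0|\partial_tx|\qquad\text{almost everywhere.}
$$
Thus $(x,t)$ is a bi-Lipschitz system of coordinates on the plane. The level sets of $x$, which we call \emph{lines}, are disjoint $\eta_0^{-1}$-Lipschitz graphs over the $t$-axis.

Let $d\mu=dx\,dt=\rho\,ds\,dt$. Since $0\leq x-s\leq2$, the disc of radius $R\geq1$ about the origin has $\mu$-measure $\lesssim R^2$. We write $\partial_\flat$ for the $t$-derivative at fixed $x$, that is, the derivative along the lines.

\medskip
\textbf{Step 2: straight points and bad squares.} Let $\ell\leq1/\ep$ be dyadic. A point $(x,t)$ is \emph{$\ell$-straight} if, for times in $[t-\ell/\ep^2,t+\ell/\ep^2]$, its line is within $\ep^2\ell$ of the graph of an affine function. We call the slope of this function the \emph{slope} of the point. Lines do not cross, so the following holds.
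\begin{itemize}
\item[$(*)$] Suppose that two points are straight at scales comparable to $\ell$ up to a factor $C(A)$, and are at distance at most $C(A)\ell$. Then their slopes differ by at most $C(A)\ep^2$.
\end{itemize}

Fix $R=R(\ep)$ such that $|x|,|t|\leq R$ within distance $5/\ep^2$ of $[0,1]^2$. An $\ell$-straight point $(x,t)$ is \emph{very $\ell$-straight} if the following holds: in each interval $I\subset[-R,R]$ that contains $x$, the points $x'$ for which $(x',t)$ is not $\ell$-straight have measure at most $|I|/3$.

Apply the estimate behind \eqref{eq:dor} to each line, cut off outside a bounded interval of time. Then use Chebyshev's inequality and the weak type maximal inequality in $x$. This shows that
$$
\sum_{\ell}\mu\{(x,t)\in[-R,R]^2\text{ not very $\ell$-straight}\}\leq C(\ep).
$$

Consider the dyadic squares $Q$ of side $\ell\leq1/\ep$ that meet $[0,1]^2$. Let $e(Q)$ be the $\mu$-measure of the set of points $p$ within distance $\ell/\ep$ of $Q$ such that
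$$
p\text{ is not very $\ell$-straight}\qquad\text{or}\qquad\ep^2\ell\leq d(p)\leq3\ell/\ep .
$$
A given point satisfies the second condition for at most $C(\ep)$ values of $\ell$. So $\sum_Qe(Q)\leq C(\ep)$.

Call $Q$ \emph{flat} if $d>\ell/\ep$ at its center, and \emph{bad} if $\mu(Q)\leq\ep^{-5}e(Q)$. Then
\begin{equation}\label{eq:carleson}
\sum_{Q\text{ bad}}\mu(Q)\leq C(\ep).
\end{equation}
Nothing so far depends on $k$ or $j$.

\medskip
\textbf{Step 3: a Jacobian and an exceptional set.} Fix $k$ and $j\in\mathcal J_k$, and let $\mathcal I$ be the corresponding integrand in $\cS_k(V)$. Apply Theorem \ref{th:P} to $\Phi_j$, in the coordinates $(x,t)$ and with error $\ep_0$. We obtain $P:\RR^2\to E$ with $|\partial_sP|\lesssim1$.

By Lemma \ref{lm:theta}(b), we have $|\Theta(v,u)+\Theta(v,-u)|\lesssim|\bN(v\otimes u)|$. So the inequality of Theorem \ref{th:P} is essentially two-sided. Almost everywhere, and for all $u\in X$,
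\begin{equation}\label{eq:valid}
|\ip{\partial_sP,u_j}-\Theta_j(\partial_s\Phi,u)|\lesssim\ep_0|u_j|+C'\cN_B(\partial_s\Phi\otimes u).
\end{equation}

Put $\zeta_j=|\partial_\flat P|+|\partial_\flat\Phi_j|$. Let $O=O_j$ be the union of the open rectangles in the coordinates $(x,t)$ on which the $\mu$-mean of $\zeta_j$ exceeds $\delta$. The strong maximal operator is bounded on $L_2$ \cite{JMZ}. Together with Lemma \ref{lm:scales}(a), this gives
\begin{equation}\label{eq:small}
\sum_j\int\zeta_j^2\,d\mu\leq C(\ep_0),\qquad\sum_j\mu(O_j)\leq C(\ep_0)\delta^{-2}.
\end{equation}

Outside $O$ we have $\zeta_j\leq\delta$ almost everywhere. By Lemma \ref{lm:theta}(d) and compactness, replacing $\partial_t$ by $\partial_\flat$ in $\mathcal I$ changes it by $\lesssim\ep_0|DV_j|+C'\nu_j$. Hence, by \eqref{eq:valid},
$$
|\mathcal I-\ip{dP\wedge dV_j}|\lesssim(\ep_0+\delta)|DV_j|+C'\nu_j\qquad\text{outside }O .
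$$
Here the brackets denote contraction by the scalar product of $E$. Inside $O$ we use Lemma \ref{lm:scales}(c) instead. Since $\int\ip{dP\wedge dV_j}=0$, we obtain
\begin{equation}\label{eq:reduction}
\Big|\int\mathcal I-\mathcal E(1_O)\Big|\lesssim(\ep_0+\delta)\int|DV_j|+\frac{\mu(O)}J+C'\int\nu_j ,
\end{equation}
where
$$
\mathcal E(G)=\int G\,\big(\Xi_j(d\Phi\wedge dV)-\ip{dP\wedge dV_j}\big).
$$

\medskip
\textbf{Step 4: boxes.} We first define a field of slopes on $O$. For each Whitney square $Q'$ of $O$, of side $\ell'$, look for a point within distance $A^2\ell'$ of $Q'$ that is straight at some scale in $[\ell'/A^2,A^2\ell']$. Let $\tau_{Q'}$ be the slope of one such point, or $0$ if there is none. Put $\tau(p)=\sum\varphi_{Q'}(p)\tau_{Q'}$, using the Whitney partition of unity.

For each $\tau\in A^{-1}\ZZ$ with $|\tau|\leq\eta_0^{-1}+2$, take a Whitney covering of $O$ by balls $\sB$ of the norm
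$$
\|(s,t)\|_\tau=\max\{|s-\tau t|,\ |t|/A\}.
$$
We call these balls \emph{boxes}. If $\sB$ has radius $r$, let $\sB^*$ be the concentric ball of radius $10r$. We arrange the following for each $\tau$:
\begin{itemize}
\item the concentric balls of radius $20r$ lie in $O$, and the sets $\sB^*$ have bounded overlap;
\item each box has an \emph{anchor} $p^*\notin O$ within $\|\cdot\|_\tau$-distance $Cr$ of its center;
\item there is a subordinate partition of unity $\omega_{\sB}$ with $|\partial_s\omega_\sB|\lesssim1/r$ and $|\partial_\tau\omega_\sB|\lesssim1/(Ar)$.
\end{itemize}
By \eqref{eq:small}, all radii are at most $C(\ep_0,\delta)$.

Let $\chi$ be a smooth function supported in $[-1,1]$ whose integer translates have sum $1$. The functions
$$
G(p)=\omega_\sB(p)\,\chi\big(A(\tau(p)-\tau)\big),
$$
for all $\tau$ and all $\sB$, have sum $1_O$. They satisfy $|\nabla G|\leq C(A)/r$, and the sets $\sB^*$ together have overlap $\lesssim A$. We discard the boxes on which $G\,DV$ vanishes.

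Cover $\sB\cap[0,1]^2$ by dyadic squares of a common side $\ell\approx r$, so small that they lie in $\sB^*$. Call the box \emph{flat} if one of these squares is flat. If not, call it \emph{bad} if all of them are bad, and \emph{good} otherwise.

\medskip
\textbf{Step 5: flat and bad boxes.} Use \eqref{eq:parts} with the constants $\Phi(p^*)$ and $P(p^*)$. For $p\in\sB$ and $u\in\{\partial_sV(p),\partial_tV(p)\}$, we must estimate
$$
\Xi_j(\Phi(p)-\Phi(p^*),u)-\ip{P(p)-P(p^*),u_j}.
$$
Let $\bar p$ be the point on the line through $p^*$ with the same $t$-coordinate as $p$. Since $p^*\notin O$, averaging over thin rectangles shows that $P$ and $\Phi_j$ change by $\lesssim\delta Ar$ between $p^*$ and $\bar p$. On the horizontal segment $[\bar p,p]$ we use \eqref{eq:valid}. By Lemma \ref{lm:scales}(c), the expression above is
\begin{multline}\label{eq:bad}
\lesssim Ar\big((\ep_0+\delta)|u_j|+\|u\|/J\big)\\
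+C'\int_{[\bar p,p]}\cN_B(\partial_s\Phi\otimes u)\,ds+C'\cN_B\big((\Phi(\bar p)-\Phi(p^*))\otimes u\big).
\end{multline}

If the box is flat, then $D\Phi$ varies by $\lesssim A\ep$ near it. So the second line of \eqref{eq:bad} is at most $C'r(\nu_j(p)+\ep\rho(p))$.

If the box is bad, let $Q\ni p$ be one of its bad squares. Fix in advance a finite $\ep\ell$-net in the $\ell/\ep$-neighborhood of $Q$. Replace $\bar p$ and $p^*$ by net points in the last term of \eqref{eq:bad}, at a cost of $C'\ep r\rho(p)$. After division by $\ell$ and integration over $p\in Q$, the second line is then bounded by $C'\int\cN_B\,d\mathfrak m_Q$. Here $\mathfrak m_Q$ is the sum of two parts, taken over both derivatives $\partial_\beta V$:
\begin{itemize}
\item the image of $\ell^{-1}ds'\,dp$ under $(p',p)\mapsto(\partial_s\Phi(p'),\partial_\beta V(p))$, where $p\in Q$ and $p'=(s',t)$ has the same $t$-coordinate as $p$ and lies within $\ell/\ep$ of it;
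\item the images of $dp$ on $Q$ under $p\mapsto((\Phi(p')-\Phi(p''))/\ell,\partial_\beta V(p))$, for all net points $p',p''$.
\end{itemize}
This measure does not depend on $j$ or $k$, and $\int\|v\|\|u\|\,d\mathfrak m_Q\leq C(\ep)\mu(Q)$. Each square is used by at most $C(A)$ boxes. So these terms have a negligible sum, by \eqref{eq:carleson}. Altogether,
\begin{equation}\label{eq:bad total}
\sum_{\text{flat or bad}}|\mathcal E(G)|\leq C(A)\Big((\ep_0+\delta)\int|DV_j|+\frac{\mu(O)}J\Big)+C'\ep\mu(O)+\text{negligible}.
\end{equation}

\medskip
\textbf{Step 6: good boxes.} Let $\sB$ be good. One of its squares $Q$ is not flat and satisfies $e(Q)<\ep^5\mu(Q)$. In particular, $Q$ contains a very $\ell$-straight point $(x_1,t_1)$. Let $\tau_0$ be its slope.

The Whitney squares that meet $\sB^*$ have sides between $cr$ and $CAr$, for absolute $c,C>0$. So $(*)$ gives
$$
|\tau(p)-\tau_0|+r|\nabla\tau(p)|\leq C(A)\ep^2\qquad\text{on }\sB^* .
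$$
Since $G\not\equiv0$, we get $|\tau-\tau_0|\leq2/A$. This has two consequences. First,
$$
|\partial_sG|\lesssim1/r,\qquad|\partial_{\tau_0}G|\lesssim1/(Ar).
$$
Second, $|\tau-\tau(p)|\leq3/A$ on $\sB^*$, so the sets $\sB^*$ of the good boxes have overlap $\lesssim1$.

We claim that
\begin{equation}\label{eq:osc}
|P-P(p^*)|+|\Phi_j-\Phi_j(p^*)|\lesssim r\qquad\text{on }\sB^* .
\end{equation}
Write $p^*=(x^*,t^*)$ in the coordinates $(x,t)$. Let $I_t$ be an interval of length $\approx Ar$ that contains $t^*$ and the time range of $\sB^*$. Since $p^*\notin O$, the mean of $\zeta_j$ over $[x_1,x^*]\times I_t$ is at most $\delta$. Since $(x_1,t_1)$ is very straight, there is $x_2$ between $x_1$ and $x^*$ such that $(x_2,t_1)$ is $\ell$-straight and $P,\Phi_j$ vary by $\lesssim\delta Ar\leq r$ along the line $x_2$ during $I_t$. If $x_1=x^*$, take $x_2=x_1$.

The line $x_2$ is within $Cr$ of the line $x_1$ at time $t^*$. By $(*)$, this remains so throughout $I_t$. Thus $p^*$ and every point of $\sB^*$ are within horizontal distance $Cr$ of the line $x_2$, and \eqref{eq:osc} follows.

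We now use porosity. Let $\sigma=s-\tau_0t$, and let $t_0$ be the central time of $\sB$. Divide the $\sigma$-range of $\sB$, slightly enlarged, into intervals of length $\ep r$. Over each interval, choose a disc of radius $\gtrsim\ep r$, at times within $\ep r$ of $t_0$, on which $\dist(\cdot,M)\gtrsim\ep r$. Since $Q$ is not flat, all points of these discs are counted in $e(Q)$.

Let $Z$ be the union of the strips of slope $\tau_0$, for $|t-t_0|\leq Ar$, that are the shadows of the concentric halves of the discs. By $(*)$, the line through an $\ell$-straight point of $Z$ spends time $\gtrsim\ep r$ in the corresponding disc. The other points of $Z$ are counted in $e(Q)$. Hence
\begin{equation}\label{eq:strips}
\mu(Z)\lesssim(A/\ep)\,e(Q)\leq A\ep^4\mu(\sB^*).
\end{equation}

Take a smooth partition of unity $\chi_b(\sigma)$ on the $\sigma$-range of $\sB$. Each $\chi_b$ is supported in an interval of length $\lesssim\ep r$ about a point $\sigma_b$. The derivatives $\chi_b'$ are $\lesssim1/(\ep r)$ and are supported in the $\sigma$-projection of $Z$. Let $g_b(t)$ and $\Phi_b(t)$ be the values of $G$ and $\Phi$ at the point with $\sigma=\sigma_b$ and time $t$. Put
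$$
\widetilde G=\sum_b\chi_b(\sigma)g_b(t).
$$
Then $\widetilde G$ is supported in $\sB^*$, $|g_b'|\lesssim1/(Ar)$, and $|G-\widetilde G|\lesssim\ep$. So
$$
|\mathcal E(G-\widetilde G)|\leq C'\ep\int_{\sB^*}(1+\zeta_j)\,d\mu .
$$

We have $|\partial_{\tau_0}\widetilde G|\lesssim1/(Ar)$ and $|\partial_s\widetilde G|\lesssim1_Z/(\ep r)$. By \eqref{eq:parts}, \eqref{eq:osc} and \eqref{eq:strips},
$$
\Big|\int\widetilde G\,\ip{dP\wedge dV_j}\Big|\lesssim\frac1A\int_{\sB^*}|DV_j|+C'\ep\mu(\sB^*).
$$

It remains to treat the term with $\Xi_j$. Put
$$
\xi_b=\int\chi_bg_b\,d\Phi\wedge dV,\qquad v_b=\int g_b\Phi_b'\,dt,\qquad u_b(t)=\int\chi_b\,\partial_sV\,ds .
$$
We show that $\xi_b$ is nearly of rank one. Write $\Phi=\Phi_b+(\Phi-\Phi_b)$. The second summand is $\lesssim\ep r$ on the support of $\chi_b$. By \eqref{eq:parts} and \eqref{eq:strips}, its contributions to the tensors $\xi_b$ have total projective norm at most $C'\ep\mu(\sB^*)$. The first summand contributes $-\int g_b\Phi_b'\otimes u_b(t)\,dt$.

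Now $u_b'=-\int\chi_b'\,\partial_{\tau_0}V\,ds$. So the variations of the functions $u_b$ over $|t-t_0|\leq Ar$ have sum $\lesssim\mu(Z)/(\ep r)$. Writing $u_b=u_b(t_0)$, we conclude that
\begin{gather*}
\sum_b\|\xi_b+v_b\otimes u_b\|\leq C'\ep\mu(\sB^*),\qquad Ar\sum_b\|u_b\|\lesssim\mu(\sB^*),\\
Ar\sum_b|(u_b)_j|\lesssim\int_{\sB^*}|DV_j|+C'\ep\mu(\sB^*).
\end{gather*}
Also $\|v_b\|\lesssim Ar$. An integration by parts and \eqref{eq:osc} give the better bound $|(v_b)_j|\lesssim r$. Since $\cN_B$ is a seminorm,
$$
\sum_b\cN_B(v_b\otimes u_b)\leq\int_{\sB^*}\nu_j+C'\ep\mu(\sB^*).
$$
Lemma \ref{lm:scales}(c), applied to each pair $(v_b,u_b)$, now yields
$$
\Big|\int\widetilde G\,\Xi_j(d\Phi\wedge dV)\Big|\lesssim\frac1A\int_{\sB^*}|DV_j|+\Big(\frac1J+C'\ep\Big)\mu(\sB^*)+C'\int_{\sB^*}\nu_j .
$$
Summing over the good boxes, we get
\begin{equation}\label{eq:good total}
\sum_{\text{good}}|\mathcal E(G)|\lesssim\frac1A\int|DV_j|+\frac{\mu(O)}J+C'\ep\int_O(1+\zeta_j)\,d\mu+\text{negligible}.
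\end{equation}

\medskip
\textbf{Step 7: summation.} Add \eqref{eq:reduction}, \eqref{eq:bad total} and \eqref{eq:good total}. Sum over $j$, using \eqref{eq:small} and $\sum_j\int|DV_j|\lesssim1$. Then average over $k$. We obtain
$$
\frac1n\sum_{k=1}^n\cS_k(V)\lesssim\frac1A+C(A)(\ep_0+\delta)+\frac{C(A)C(\ep_0)}{J\delta^2}+C'\ep+\frac{C_*}n .
$$
Choosing $A,\ep_0,\delta,J,\ep,n_0$ in this order makes each term as small as we wish.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{th:main}
If $M\subset\RR^2$ is porous, then $\Lip_0(\RR^2)$ is not isomorphic to a complemented subspace of $\Lip_0(M)$.
\end{theorem}

\begin{proof}
We may assume that $M$ is closed. Suppose that there are operators $\iota:\Lip_0(\RR^2)\to\Lip_0(M)$ and $\varpi:\Lip_0(M)\to\Lip_0(\RR^2)$ such that $\varpi\iota$ is the identity. Implicit constants may now depend on their norms.

For a given $N$, define $\Phi:M\to X$ by $\Phi(p)(\varphi)=(\iota\varphi)(p)$. This map is $\|\iota\|$-Lipschitz. Its Whitney extension to $\RR^2$ is $C_0$-Lipschitz and satisfies \eqref{eq:smooth}, with $C_0$ independent of $N$.

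We next construct $U$. Apply the principle of local reflexivity to the span of the elements $\varpi^*\delta(y)\in\FF(M)^{**}$, for $y\in\ZZ^2\cap[0,N]^2$, and to the subspace $\iota\mathcal T$. We obtain $m_y\in\FF(M)$ with
$$
\ip{\iota\varphi,m_y}=\varphi(y)\quad(\varphi\in\mathcal T),\qquad\|m_y-m_{y'}\|\lesssim|y-y'| .
$$
Approximate each $m_y$ by a finitely supported element.

Orient the edges $e=(e^-,e^+)$ of the grid. Each difference $m_{e^+}-m_{e^-}$ is a combination of differences $\delta(p)-\delta(p')$ of total weighted length $\lesssim1$. So it is represented by a vector measure of mass $\lesssim1$ carried by finitely many segments. Mollify all these measures with the same small kernel. We obtain compactly supported smooth vector fields $\gamma_e$ with three properties:
\begin{itemize}
\item $\|\gamma_e\|_1\lesssim1$;
\item the oriented sum of the $\gamma_e$ around each unit square of the grid is divergence free;
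\item $\int D\Phi\,\gamma_e$ is as close as we wish to $v_e=\delta(e^+)-\delta(e^-)\in X$.
\end{itemize}

For the unit square with center $c$, write the counterclockwise sum as $(\partial_tU_c,-\partial_sU_c)$, with $U_c\in C_c^\infty(\RR^2)$. Put $U=\sum_cU_c\,\delta(c)$. Then
$$
(\partial_tU,-\partial_sU)=\sum_e\gamma_eu_e ,
$$
where $u_e\in X$ is evaluation at the center of the square to the left of $e$ minus evaluation at the center of the square to its right. In particular, $\int\|DU\|\lesssim N^2$.

Let $\eta>0$, take $J$ and $n_0$ from Proposition \ref{pr:one atom}, and let $n\geq n_0$. By Proposition \ref{pr:atoms},
\begin{equation}\label{eq:upper}
\frac1n\sum_{k=1}^n\cS_k(U)\lesssim\eta N^2 .
\end{equation}

For the lower bound, sublinearity gives $\Theta_j(v,\sum_eu'_e)\geq-\sum_e\Theta_j(v,-u'_e)$ for any vectors $u'_e$. For each $j$ and $e$, choose an index $i$ that is admissible for $(u_e)_j$, and put $T_{j,e}(v,u)=T_i(v_j,u_j)$. By Lemma \ref{lm:theta}(b),
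$$
\cS_k(U)\geq\sum_{j,e}T_{j,e}\Big(\int D\Phi\,\gamma_e,\ u_e\Big)-C(J)\sum_{B,e}\sum_{\alpha\in\{s,t\}}\int|\gamma_e|\,\cN_B(\partial_\alpha\Phi\otimes u_e).
$$
By Lemma \ref{lm:scales}(b), the last term has sum $\lesssim C(J)N^2$ over all $k$.

Since $k\geq1$, all hat functions seen by $v_e$ or $u_e$ have mutually close indices. So $\bN((v_e)_j\otimes(u_e)_j)=0$, and
$$
T_{j,e}(v_e,u_e)=\Theta_j(v_e,u_e).
$$
The sum of these numbers over $j\in\mathcal J_k$ is bounded. If $e$ is at distance at least $C(J)2^n$ from the boundary of $[0,N]^2$, then the sum equals $1$. This follows from Lemma \ref{lm:theta}(c), the identity $\sum g_j=1$ and \eqref{eq:area}, because the hat functions reproduce linear functions.

There are about $2N^2$ edges. So if $N$ is large in terms of $n$ and $J$, and our approximations are fine enough, then
$$
\frac1n\sum_{k=1}^n\cS_k(U)\geq N^2\Big(1-\frac{C(J)}n\Big).
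$$
This contradicts \eqref{eq:upper} when $\eta$ is small and $n$ is large.
\end{proof}

\begin{corollary}\label{cr:char}
For $M\subset\RR^2$ the following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is not porous, that is, $M$ has Assouad dimension $2$;
\item[(ii)] $\Lip_0(M)\sim\Lip_0(\RR^2)$;
\item[(iii)] $\Lip_0(\RR^2)\compl\Lip_0(M)$;
\item[(iv)] $\FF(\ZZ^2)\compl\FF(M)$.
\end{enumerate}
If $M$ is uniformly discrete, they are also equivalent to $\FF(M)\sim\FF(\ZZ^2)$.
\end{corollary}

\begin{proof}
Condition (i) implies (ii) by \cite[Theorem 3.7]{Aliaga}. By \cite[Theorem 1]{AliagaFree}, it implies (iv), and also $\FF(M)\sim\FF(\ZZ^2)$ if $M$ is uniformly discrete. Clearly (ii) implies (iii). Since $\Lip_0(\ZZ^2)\sim\Lip_0(\RR^2)$ \cite{CCD}, taking adjoints shows that (iv) implies (iii). Finally, (iii) implies (i) by Theorem \ref{th:main}.
\end{proof}

The next corollary settles the case left open in \cite{KK}, and it gives a negative answer to the first part of \cite[Question 3]{Aliaga}.

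\begin{corollary}\label{cr:carpet}
Let $M\subset\RR^2$ be porous and contain a bi-Lipschitz copy of $[0,1]\times K$, where $K$ is a Cantor set. Then $\Lip_0(M)$ is isomorphic to neither $\Lip_0(\RR)$ nor $\Lip_0(\RR^2)$. This applies in particular to the Sierpi\'nski carpet.
\end{corollary}

\begin{proof}
The main theorem of \cite{KK} shows that $\Lip_0(M)$ is not isomorphic to $\ell_\infty\sim\Lip_0(\RR)$. Theorem \ref{th:main} excludes the other possibility.
\end{proof}

\section{Questions and discussion}
\label{sec:questions}

Our proof is specific to the plane. We write divergence-free fields as rotated gradients, and we use that the lines of the dominating flow are ordered and cannot cross. We make no claim about subsets of $\RR^n$ for $n\geq3$.

The proof also uses both operators $\iota$ and $\varpi$, so it says nothing about uncomplemented embeddings.

\begin{question}
Is there a porous set $M\subset\RR^2$ such that $\FF(\ZZ^2)$ is isomorphic to a subspace of $\FF(M)$?
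\end{question}

Corollary \ref{cr:char} identifies the isomorphism class of the plane, but it does not classify the Lipschitz spaces over porous sets. The following is a natural test case.

\begin{question}
Let $\Delta$ be the middle-third Cantor set. Is the Lipschitz space over the Sierpi\'nski carpet isomorphic to $\Lip_0([0,1]\times\Delta)$?
\end{question}

\end{document}
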